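\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\mes{\operatorname{mes}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}
\def\rr{\mathfrak r}
\def\tr{\operatorname{tr}}
\def\tm{\mathfrak t}
\def\one{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cl}[lemma]{Claim}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title{Pure point spectrum for massless Dirac operators with weak electrostatic disorder, and thin barriers against Klein tunnelling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the massless Dirac operator with a stationary scalar potential. In dimension one its spectrum is always absolutely continuous. In dimensions two and three it models the surface of a strong topological insulator and a single Weyl fermion, which are also expected to be topologically protected from Anderson localisation.

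We show that this protection does not extend to the spectral type. In both dimensions there are arbitrarily small mixing random potentials for which the spectrum is almost surely pure point, with eigenfunctions decaying faster than any power.

The proof rests on the construction of thin closed shells which are almost impenetrable at most energies. A wave hitting such a shell head-on is reflected because its energy is very well approximated by the eigenvalues of many independent waveguides, whose Kramers degeneracy is lifted by the spin holonomy.
\end{abstract}

\section{Introduction}

\paragraph{Delocalisation of Dirac fermions}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $d\le 3$, and let $V:\mathbb R^d\to\mathbb R$ be bounded. Our subject is the operator
\[ H=D+V~,\qquad D=-i\sum_{j=1}^d\sigma_j\partial_j\qquad\text{on } L_2(\mathbb R^d;\mathbb C^2)~. \]
For $d=1$ the potential is removed by the gauge transformation $\exp(-i\sigma_1\int V)$, so the spectrum is absolutely continuous. This property is very stable. Absolutely continuous spectrum persists for time-reversal invariant random Dirac operators with an odd number of channels (Sadel--Schulz-Baldes \cite{SS}), and on the edges of two-dimensional topological insulators \cite{FGW,BW,BC}.

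For $d\ge2$ a scalar potential still does not backscatter \cite{ANS}, and a planar wall of any height is transparent at normal incidence. This is Klein tunnelling \cite{KNG}. Following the work of Bardarson et al.\ \cite{BTBB} and of Nomura--Koshino--Ryu \cite{NKR}, it is generally accepted that potential disorder does not localise a single Dirac cone. Boundary states which evade localisation are the basis of the classification of topological insulators in \cite{SRFL}.

Much less has been proved. Prodan and Schulz-Baldes \cite{PS} showed that, in the complex symmetry classes, a non-trivial strong invariant rules out the Aizenman--Molchanov bounds for the boundary states. This does not determine the spectral type. Schmidt \cite{Sch} and Schmidt--Umeda \cite{SU} found conditions on $V$ which ensure that $\sigma(H)=\mathbb R$, and special potentials are known to bind states at a single energy \cite{BTB}. One is thus led to ask whether $H$ must have some continuous spectrum for every bounded ergodic $V$, as it does for $d=1$. We answer this in the negative.

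\begin{thm}\label{thm:1}
Let $d\in\{2,3\}$ and $\eps>0$. There is a stationary, mixing random potential $V$ on $\mathbb R^d$ with $|V|\le\eps$ such that, almost surely, $\sigma(H)=\mathbb R$ and $H$ has an orthonormal basis of eigenfunctions $\psi$ satisfying $\int|x|^N|\psi|^2dx<\infty$ for all $N$.
\end{thm}

\begin{rmk}
The operator $H$ commutes with the time reversal $\psi\mapsto i\sigma_2\bar\psi$. Thus localisation occurs without breaking the protecting symmetry, and without a second cone to scatter into.
\end{rmk}

\begin{rmk}
Our potential has structure on arbitrarily large scales. We make no claim about short-range disorder, which is the subject of \cite{BTBB,NKR}, or about dynamical localisation. The theorem shows that a proof of spectral delocalisation has to use more than topology, symmetry, smallness and mixing.
\end{rmk}

\paragraph{Thin barriers}
Let $r$ denote the distance to a point if $d=2$, and to a circle of radius $R$ if $d=3$. A \emph{shell} is a set $A=\{r_1<r<r_2\}$, with $r_2<R$ if $d=3$. Its \emph{inside} is $\{r\le r_1\}$. Let $\chi=\chi(r)$ be a smooth function which drops from $1$ to $0$ within a compact subset of $A$. If $(H-E)\psi=0$ in $A$ and $E$ is real, the flux
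\[ F(\psi)=-\langle\psi,i[D,\chi]\psi\rangle \]
does not depend on $\chi$. We call $A$ a \emph{$\delta$-barrier} at the energy $E$ if $|F(\psi)|\le\delta\|\psi\|_A^2$ for every solution $\psi\in L_2(A)$. Here and below $\|\cdot\|_A$ is the norm in $L_2(A)$.

\begin{lemma}\label{l:two}
Let $A,A'$ be $\delta$-barriers at $E$, such that $A$ and its inside lie in the inside of $A'$. Let $X$ be the region between them, and let $\Omega=A\cup X\cup A'$. Suppose that $\|\phi\|\le\Gamma\|(H-E)\phi\|$ for all $\phi\in H^1$ with compact support in $\Omega$. Then every solution $\psi\in L_2(\Omega)$ of $(H-E)\psi=0$ satisfies
\[ \|\psi\|_X\le2\Gamma\delta\,(\|\psi\|_A+\|\psi\|_{A'})~. \]
\end{lemma}

\begin{proof}
The orthogonal complement of $(H-E)C_0^\infty(A)$ in $L_2(A)$ is the space of solutions. On this space the Hermitian form $F$ has norm at most $\delta$, so the projection of $[D,\chi]\psi$ onto it has norm at most $\delta\|\psi\|_A$. Hence there is $f\in C_0^\infty(A)$ such that
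\[ \|[D,\chi]\psi+(H-E)f\|\le2\delta\|\psi\|_A~. \]
Choose $\chi',f'$ for $A'$ in the same way. Now apply the assumption to $\phi=(\chi'-\chi)\psi+f'-f$, which is equal to $\psi$ on $X$.
\end{proof}

The use of barriers to exclude absolutely continuous spectrum goes back to Simon and Spencer \cite{SSp}. In a stationary medium the barriers have to be thin, to leave room for those on other scales. From now on $0<\eps<1/10$, $\Lambda$ is a natural number, $n$ is a large natural number, and
\[ L=n^{5000}~,\qquad q=3/n~. \]
(We do not try to optimise the exponents.) A \emph{shell of order $n$} is a shell $\{L<r<L(1+n^{-1/20})\}$; for $d=3$ we also require that $R\in L\mathbb Z\cap[L^{100},2L^{100}]$.

\begin{thm}\label{thm:B}
For $n\ge n_0(\eps,\Lambda)$ and each shell $A$ of order $n$, there are a potential $V_A$ on $A$ with $|V_A|\le5\eps$ and a Borel set $\mathcal B_A\subset\mathbb R$ with $\mes\mathcal B_A\le1/L$, such that $A$ is an $\exp(-n^{1/9})$-barrier for $D+V_A$ at every $E\in[-\Lambda,\Lambda]\setminus\mathcal B_A$.
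\end{thm}

To deduce Theorem~\ref{thm:1} we use two standard facts.
\begin{enumerate}
\item[(S1)] Spectral averaging \cite{KS,CH}: if $H_0$ is self-adjoint, $\Pi$ is an orthogonal projection and $\mes\mathcal N=0$, then $\one_{\mathcal N}(H_0+t\Pi)\,\Pi=0$ for almost every $t$.
\item[(S2)] Eigenfunction expansion \cite{PSW}: for spectrally almost every $E$, the equation $H\psi=E\psi$ has a non-zero solution with $(1+|x|)^{-2}\psi\in L_2$.
\end{enumerate}
The hypothesis needed for (S2) is that $(1+|x|)^{-2}(H-i)^{-2}$ is Hilbert--Schmidt. It holds since $(1+|x|)^{-1}(H-i)^{-1}$ lies in the fourth Schatten class for $d\le3$.

\begin{proof}[Proof of Theorem~\ref{thm:1} (using Theorem~\ref{thm:B})]
It suffices to construct $V$ with $|V|\le6\eps$. Take $n_1$ large, and let $n_{k+1}=n_k^{200}$ and $L_k=n_k^{5000}$. Let $\Lambda_k\to\infty$ so slowly that $n_k\ge n_0(\eps,\Lambda_k)$.

We first fix a \emph{cluster} of disjoint shells of order $n_k$, contained in the ball $B(\varrho_k)$ about the origin. For $d=2$ it is a single annulus, and $\varrho_k=2L_k$. For $d=3$ we set $\varrho_k=3L_k^{100}$ and take the shells about all the circles
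\[ \{x_1^2+x_2^2=R^2,\ x_3=h\}~,\qquad R,h\in4L_k\mathbb Z~,\quad L_k^{100}\le R\le2L_k^{100}~,\quad|h|\le L_k^{100}~. \]
In both cases the \emph{cores} $\{r<L_k/2\}$ occupy a proportion of $B(\varrho_k)$ which is bounded from below. Each shell $A$ of the cluster is equipped with the potential $V_A$ of Theorem~\ref{thm:B}, with $\Lambda=\Lambda_k$.

For each $k\ge1$ take a Poisson process of intensity $\varrho_k^{-d}$. Keep those points which have no other point within distance $2\varrho_k$, and translate the cluster to each of them. The resulting shells are the \emph{pieces of level $k$}. The pieces of level $0$ are the Voronoi cells of a Poisson process of unit intensity, with $V_A=0$. Every piece $A$ receives a mark $t_A$, uniform on $[0,\eps]$. All the processes and marks are independent. Almost surely:
\begin{enumerate}
\item[(a)] For large $k$, no piece of level $k$ meets $B(2\varrho_{k-1})$. Indeed, the probability of the contrary is $O(n_k^{-1/20}+\varrho_{k-1}/L_k)$, which is summable.
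\item[(b)] The set $\mathcal K$ of those $k$ for which the origin lies in the core of a piece $A_k$ of level $k$ is infinite, and its gaps are $O(\log k)$. Indeed, the events $\{k\in\mathcal K\}$ are independent, with probabilities bounded from below.
\end{enumerate}
By (a), a bounded set meets finitely many pieces. Put $V(x)=V_A(x)+t_A$, where $A$ is the piece of highest level containing $x$. This potential is a factor of a marked Poisson process, hence it is stationary and mixing. Any given ball lies in one Voronoi cell and meets no shell with positive probability. So $V$ is almost surely constant on arbitrarily large balls, whence $\sigma(H)=\mathbb R$.

Fix the positions of the pieces. By (a), for large $k\in\mathcal K$ we have $V=V_{A_k}+t_{A_k}$ on all of $A_k$. These shells are nested, and their insides exhaust $\mathbb R^d$. Choose any piece, let $t$ be its mark, and let $Q$ be the bounded set on which it is the piece of highest level. Write $H=H_0+t\one_Q$. Let $\mathcal N$ be the set of $E$ such that
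\begin{itemize}
\item either $E-t_{A_k}\in\mathcal B_{A_k}$ for infinitely many $k\in\mathcal K$,
\item or, for infinitely many $j$, $E$ is within $2^{-4j}$ of an eigenvalue of $H_0$ on the cube $[-2^j,2^j]^d$ with periodic boundary conditions.
\end{itemize}
The latter operator has $O(2^{jd})$ eigenvalues in a bounded interval. Thus $\mes\mathcal N=0$ by the Borel--Cantelli lemma. Note that $\mathcal N$ does not depend on $t$.

Let $E\notin\mathcal N$, and let $H\psi=E\psi$ with $(1+|x|)^{-2}\psi\in L_2$. Let $k<k'<k''$ be large consecutive elements of $\mathcal K$. By (b), $\varrho_{k''}\le\exp(\log^2L_k)$. Lemma~\ref{l:two} applies to $A_k$ and $A_{k''}$ with $\Gamma=C\varrho_{k''}^4$, since $H=H_0$ away from $Q$. So the norm of $\psi$ between these shells is at most
\[ \exp\left(C\log^2L_k-n_k^{1/9}\right)~. \]
This region lies in $B(2\varrho_{k''})$, and such regions cover the complement of a ball. Hence $\int|x|^N|\psi|^2<\infty$ for all $N$.

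Let $P$ be the projection onto the orthogonal complement of the eigenfunctions with this decay. By (S2), we have shown that $P\le\one_{\mathcal N}(H)$. By (S1), $P\one_Q=0$ almost surely. The countably many sets $Q$ cover $\mathbb R^d$, so $P=0$.
\end{proof}

Theorem~\ref{thm:B} is in turn reduced to a statement about straight tubes. In $\mathbb R^3$ use the cylindrical coordinates $(\rho,\varphi,x_3)$, and put $x_3=r\cos\theta$, $\rho=R+r\sin\theta$, $z=R\varphi$. The substitution
\[ \psi=(r\rho/R)^{-1/2}e^{-i\varphi\sigma_3/2}e^{-i\theta\sigma_2/2}\tilde\psi \]
is unitary onto $L_2(dr\,d\theta\,dz)$, and transforms $D$ into
\begin{equation}\label{eq:flat}
D^\flat-i\left(\frac R\rho-1\right)\sigma_2\partial_z~,\qquad\text{where}\quad D^\flat=-i\sigma_3\partial_r-\frac ir\sigma_1\partial_\theta-i\sigma_2\partial_z~.
\end{equation}
The function $\tilde\psi$ is \emph{antiperiodic} in $\theta$. We say that a function is \emph{of class $\mu$} if it has the form
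\begin{equation}\label{eq:class}
\sum_{m\in\mathbb Z+\frac12}\ \sum_{\nu\in\mu+q\mathbb Z}\psi_{m,\nu}(r)\,e^{im\theta+i\nu z}~.
\end{equation}
Up to a common factor, its squared norm is $\sum\int|\psi_{m,\nu}|^2dr$, and the flux of a solution is $\sum\langle\psi_{m,\nu}(r),\sigma_3\psi_{m,\nu}(r)\rangle$. For $d=2$, polar coordinates and a relabelling of the Pauli matrices give exactly $D^\flat$ without the variable $z$. In this case everything related to $z$ should be omitted below, and $\nu=0$.

\begin{thm}\label{thm:F}
Let $n$ be large enough, and let $L\le r_0\le1.2L$. There is a random potential $V$ on $\{r_0<r<r_0+Ln^{-1/5}\}$, $2\pi/q$-periodic in $z$ and with $|V|\le4\eps$, such that for any $|E|\le\Lambda$ and any $\mu$ the following holds with probability at least $1-L^{-10}$. Every solution of $(D^\flat+V-E)\psi=0$ of class $\mu$ satisfies
\begin{equation}\label{eq:flux}
|F(\psi)|\le\exp(-n^{1/6})\,\|\psi\|^2~.
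\end{equation}
\end{thm}

\noindent This theorem contains the main construction. It is proved in Section~\ref{s:F}, apart from two one-dimensional lemmas which are deferred to Section~\ref{s:1d}. The events which we construct are jointly measurable in $E$ and the randomness.

\begin{proof}[Proof of Theorem~\ref{thm:B} (using Theorem~\ref{thm:F})]
By Fubini's theorem, it suffices to find a random $V_A$ which fails at each given $E$ with probability at most $L^{-2}$. For $d=2$ this is Theorem~\ref{thm:F}.

Let $d=3$. Place $\lfloor n^{1/8}\rfloor$ adjacent concentric shells $A_i$ of width $Ln^{-1/5}+2$ in $A$. Let $A_i'$ be $A_i$ without its two margins of unit width. On the $A_i'$ put independent potentials from Theorem~\ref{thm:F}, with $\Lambda+1$ in place of $\Lambda$. On each $A_i$ add an independent constant $t_i$, uniform on $[0,\eps]$. Since $qR$ is an integer, the equation, the norm and the flux split into $qR\le L^{100}$ classes $\mu$. We work in one of them; Lemma~\ref{l:two} holds within a class, with the same proof.

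For every $i$ except the first and the last, let $H_i$ be the Dirac operator on the straight tube, acting on the class $\mu$, whose cross-section is a square of side $8L$ with periodic boundary conditions. Its potential is $V_A$ on $A_{i-1}\cup A_i\cup A_{i+1}$, and $t_i$ elsewhere. Call $i$ \emph{good} if (\ref{eq:flux}) holds on $A_i'$ and $\dist(E,\sigma(H_i))\ge L^{-10}$. The operator $H_i$ has $O(nL^2)$ eigenvalues in a bounded interval, and a common shift of $t_{i-1},t_i,t_{i+1}$ translates its spectrum. So $i$ is bad with probability at most $L^{-7}$. These events are independent for indices which are congruent modulo $3$. Hence, with probability at least
\[ 1-3L^{100}(nL^{-7})^{100}\ge1-L^{-2}~, \]
every class has fewer than $300$ bad indices, and thus a run of $n^{1/8}/400$ consecutive good ones.

Let $i$ be good, and let $\psi$ solve the curved equation in $A_i$. We have $|R/\rho-1|\le CL^{-99}$. By (\ref{eq:flat}) and interior elliptic regularity, $f=\one_{A_i'}(D^\flat+V_A-E)\psi$ satisfies $\|f\|\le CL^{-99}\|\psi\|_{A_i}$. The function $\psi-(H_i-E)^{-1}f$ solves the straight equation in $A_i'$, and differs from $\psi$ by at most $CL^{-89}\|\psi\|_{A_i}$. Applying (\ref{eq:flux}) to it, we see that $A_i$ is an $L^{-80}$-barrier in our class. Similarly, for $\phi$ supported in the union of $A_i$ and its two neighbours,
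\[ \|\phi\|_{H^1}\le CL^{10}\|(H_i-E)\phi\|\le CL^{10}\|(D+V_A-E)\phi\|+CL^{-89}\|\phi\|_{H^1}~. \]
Thus Lemma~\ref{l:two} applies with $\Gamma=CL^{10}$, and within a run of good indices
\[ \|\psi\|_{A_i}\le L^{-60}\left(\|\psi\|_{A_{i-1}}+\|\psi\|_{A_{i+1}}\right)~. \]
Iterating, we obtain $\|\psi\|_{A_i}\le\exp(-n^{1/9})\|\psi\|_A$ in the middle of the run. It remains to note that $|F(\psi)|\le\|\psi\|_{A_i}^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:F}}\label{s:F}

Below, $C$, $c$ and the implicit constants depend only on $\eps$ and $\Lambda$.

\paragraph{Preliminary reductions}
We call the terms of (\ref{eq:class}) \emph{channels}. Where $V$ depends only on $r$, the channels decouple, and each one has a conserved flux. The channel $(m,\nu)$ then obeys a one-dimensional Dirac equation with mass term $\xi_1\sigma_1+\xi_2\sigma_2$, where $\xi=(m/r,\nu)$. Channels whose mass is not too small can be stopped by a radial potential.

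\begin{lemma}[mirrors]\label{l:mirror}
For every sufficiently small $b>0$ there is a function $M_b$ on an interval $I$ of length $b^{-14}$, with $|M_b|\le b$ and with the following property. Let $|E|\le\Lambda+1$, $|\xi|\ge b$, and let $Z(x)$ be a matrix function with $\|Z\|\le b^7|\xi|$. Then there is a unit interval $\Delta\subset I$ such that every solution of
\[ (-i\sigma_3\partial_x+\xi_1\sigma_1+\xi_2\sigma_2+M_b+Z-E)\psi=0 \]
satisfies $\|\psi\|_\Delta\le e^{-1/b}\|\psi\|_I$.
\end{lemma}

In particular, the flux of such a channel is at most $e^{-2/b}\|\psi\|_I^2$. We use the lemma with $b=1/n$ and $b=n^{-200}$. In both cases the variation of $m/r$ along $I$ can be absorbed in $Z$.

Our potential will be $2\pi/(qL)$-periodic in $\theta$. The equation, the norm and the flux then split into \emph{sectors} according to $m$ modulo $qL$, and it suffices to prove (\ref{eq:flux}) in each of these at most $L$ sectors. Every sector has a \emph{principal} channel, with $|m|\le qL/2$ and $|\nu|\le q/2$. All its other channels have $|\xi|\ge1/n$, and we call them \emph{closed}. The \emph{size} of the sector is $\max(|m|/L,|\nu|)$, evaluated at the principal channel. By antiperiodicity,
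\begin{equation}\label{eq:half}
\text{the size of every sector is at least } 1/(2L)~.
\end{equation}

One copy of $M_b$ with $b=n^{-200}$ takes care of all the sectors of size at least $2n^{-200}$. The remaining sectors contain the waves at nearly normal incidence. For them we use resonators of the following kind.

A \emph{cell} is an interval $[0,\ell]$, where $\ell=2n^{14}+n^{57/4}$. It consists of two \emph{mirrors} of length $n^{14}$ at its ends, and of $n^{14}$ \emph{slots} of length $n^{1/4}$ between them. In the middle of each slot there is a \emph{well}, an interval of small fixed length $w=w(\eps,\Lambda)$. Let $u$ be the indicator of the union of the wells, and let $J=(\Lambda+1)n$.

\begin{lemma}[waveguides]\label{l:guide}
Let $2/n\le q_0\le3/n$. There is a function $W$ on the cell, with $|W|\le\eps$ and equal to $M_{1/n}+\mathrm{const}$ on each mirror, with the following property. For every $E\in[0,\Lambda]$, the operator
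\[ K^\natural=\bigoplus_{j\ne0}\left(-i\sigma_3\partial_x+jq_0\sigma_1+W\right) \]
with periodic boundary conditions has at least $cn^{15}$ eigenvalues $e\in[E+1.05\eps,E+1.95\eps]$ such that:
\begin{enumerate}
\item[(G1)] $e$ is a double eigenvalue, and there is no other one within distance $n^{-41}$;
\item[(G2)] its eigenspace is spanned by a unit vector $\phi$ in a summand $j$, $1\le j\le J$, and by $\sigma_3\phi$ in the summand $-j$, where $\langle\phi,\sigma_1\phi\rangle\ge\frac12$ and $\langle\phi,\sigma_2\phi\rangle=0$;
\item[(G3)] $\|u\phi\|_{L_1}\le C$, and for any real function $P$ with $|P|\le\Lambda+1$, both components of the vector $\int_0^\ell\exp(i\sigma_3\int_0^xP)\,u(x)\phi(x)\,dx$ are at least $c$ in absolute value.
\end{enumerate}
\end{lemma}

All the periodic operators on a cell which appear below have graph norms uniformly equivalent to that of $\bigoplus_j(-i\sigma_3\partial_x+jq_0\sigma_1)$. Hence each of them has
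\begin{equation}\label{eq:count}
\text{at most } Cn\ell\le n^{16}\text{ eigenvalues in } [-\Lambda-3,\Lambda+3]~.
\end{equation}

\paragraph{Reduction to two main claims}
Let $\kappa$ run over the numbers $2^i/(2L)$, $i\ge0$, which are less than $2n^{-200}$. Set
\[ \lambda^2=\kappa n^{-1/4}\le n^{-200}~,\qquad N_\kappa=\lceil\kappa^{-1}n^{-29/2}\rceil~,\qquad a(y)=\sum_{1\le|j|\le J}e^{ijy}~. \]
For each $\kappa$, each of the two directions $y=qL\theta$ and $y=qz$, and each sign, we build a \emph{block}. It is a radial interval formed by $N_\kappa$ cells, each preceded by a \emph{spacer} of length $\pi/\eps$. On a spacer, $V$ is a random constant with the triangular density on $[-\eps,\eps]$. On a cell, with $x$ the radial coordinate measured from its left end,
\[ V=\pm\big(W(x)+s+\lambda u(x)a(y)\big)~,\qquad s\text{ uniform on }[-2\eps,-\eps]~. \]
Here $W$ is given by Lemma~\ref{l:guide} with $q_0=q(0)$, where $q(x)=qL/r$ for the first direction and $q(x)=q$ for the second one. All the random variables are independent.

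We place the blocks and the long mirror side by side, away from the ends of the radial interval, and put $V=0$ elsewhere. Their total width is at most
\[ n^{2800}+C\sum_\kappa N_\kappa\ell\le CLn^{-1/4}~, \]
so there is enough room.

Fix $E$ and a sector of size less than $2n^{-200}$. By (\ref{eq:half}), its size lies in $[\kappa,2\kappa)$ for one of our $\kappa$. Choose the block with this $\kappa$, with the sign of $E$, and with the direction for which the maximum in the definition of the size is attained. In a cell of this block, the principal channel is coupled only to the channels obtained from it by multiplication by $e^{ijy}$. We label them by $j\in\mathbb Z$. After a conjugation by a constant diagonal unitary matrix, their equation is $\mathcal D\Psi=0$, where
\begin{equation}\label{eq:cell}
\mathcal D=-i\sigma_3\partial_x+jq(x)\sigma_1+\Xi+W+s-E+\lambda ua~,\qquad\Xi=\xi_1(x)\sigma_1+\xi_2(x)\sigma_2~.
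\end{equation}
Here $\kappa/2\le|\xi_1|\le2\kappa$ and $|\xi_2|\le2\kappa$, and the relative variation of $q,\xi_1,\xi_2$ along the cell is $O(\ell/L)$. We have assumed that $E\ge0$. The other case reduces to this one by the map $\mathcal D\mapsto-\sigma_2\mathcal D\sigma_2$, which reverses the signs of $V$, $E$ and $\xi_2$.

Write the principal channel as $\Psi_0=(\Psi_0^1,\Psi_0^2)$, and let
\[ \Psi^{\rm in}=(\Psi_0^1(0),\Psi_0^2(\ell))~,\qquad\Psi^{\rm out}=(\Psi_0^1(\ell),\Psi_0^2(0))~. \]
A \emph{scattering solution} is a solution of $\mathcal D\Psi=0$ on the cell whose closed channels satisfy periodic boundary conditions.

\begin{cl}\label{cl:S}
For almost every $s$ there is exactly one scattering solution with given $\Psi^{\rm in}$, and $\Psi^{\rm out}=S\Psi^{\rm in}$ for a unitary matrix $S$. With probability at least $1-\exp(-n^{1/3})$, every solution $\psi$ of $(D^\flat+V-E)\psi=0$ in our sector satisfies
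\begin{equation}\label{eq:S}
|\psi^{\rm out}-S\psi^{\rm in}|\le e^{-n/2}\|\psi\|~.
\end{equation}
\end{cl}

Let $\tm=S_{11}$ and $\rr=S_{21}$ be the transmission and reflection coefficients.

\begin{cl}\label{cl:R}
There is $c_0=c_0(\eps,\Lambda)\in(0,\frac12)$ such that $\mathbb P\{|\rr|\ge c_0\}\ge p:=c\kappa n^{59/4}$.
\end{cl}

Reflection will occur when $E-s$ is within $\lambda^2$ of an eigenvalue of a waveguide. This is rare in a single cell, but $pN_\kappa\ge cn^{1/4}$, so it happens many times in a block. We now add up these reflections by the random phase argument of Anderson, Thouless, Abrahams and Fisher \cite{ATAF}.

If $\tm\ne0$, the relation $\Psi^{\rm out}=S\Psi^{\rm in}$ can be rewritten as $\Psi_0(\ell)=T\Psi_0(0)$, where $T$ preserves the form $\langle v,\sigma_3v\rangle$ and $\|T\|\le2/|\tm|$. If $\tm=0$, let $T$ be a fixed matrix of this kind with $|\rr|=\frac12$. Let $T_i$ be the matrix of the $i$-th cell, let $U_i$ be the transfer matrix of the principal channel across the preceding spacer, and let
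\[ \Phi_i=T_iU_i\cdots T_1U_1~. \]

Let $v=(v^1,v^2)$ be a unit vector of zero flux, so that $v^2/v^1=e^{i\vartheta}$. Then
\[ |Tv|^{-2}=\frac{1-|\rr|^2}{|e^{i\vartheta}-\rr|^2} \]
is the Poisson kernel. Therefore the mean of $|Tv|^{-1}$ over $\vartheta$ is at most $1$, and it is at most $1-c$ when $|\rr|\ge c_0$.

If $\tau$ is the potential on the spacer, then $U_i=\exp(i\pi(E-\tau)\sigma_3/\eps)+O(\kappa)$ in $C^1$ as a function of $\tau$. The triangular density is Lipschitz, and its $\eps$-periodisation is constant. Hence $|U_iv|=1+O(\kappa)$, and the angle $\vartheta$ of $U_iv$ has density $1+O(\kappa)$ with respect to the uniform distribution. Using Claim~\ref{cl:R} and independence, we obtain
\[ \mathbb E\,|\Phi_{N_\kappa}v|^{-1}\le\big[(1+C\kappa)(1-cp)\big]^{N_\kappa}\le\exp(-cn^{1/4})~. \]
Set $Y=\exp(n^{1/5})$. By Markov's inequality and a union bound, the following holds in all the sectors under consideration with probability at least $1-L^{-10}$: $\|\Phi_{N_\kappa}\|\ge Y$, and (\ref{eq:S}) is valid in every cell of the chosen block.

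On this event, let $\psi$ be a solution in our sector with $\|\psi\|=1$. At the ends of the cells and spacers, its principal channel is bounded by $C$. By Lemma~\ref{l:mirror}, at either end of a cell the flux of the principal channel is $F(\psi)+O(e^{-2n})$. If $|\tm|<1/Y$ in some cell, then (\ref{eq:S}) gives $|\psi_0^2(0)|=|\psi_0^1(0)|+O(1/Y)$ there, whence $|F(\psi)|\le C/Y$.

Otherwise, let $v_0$ be the value of the principal channel at the beginning of the block, and let $v_i$ be its value at the end of the $i$-th cell. By (\ref{eq:S}),
\[ v_i=T_iU_iv_{i-1}+O(Ye^{-n/2})~. \]
Let $i$ be the first index for which $\|\Phi_i\|\ge Y$. For $h\le i$ we have $\|\Phi_h^{-1}\|=\|\Phi_h\|\le CY^2$, so
\[ |\Phi_iv_0|\le|v_i|+CLY^5e^{-n/2}\le C~. \]
Both singular vectors of $\Phi_i$ have zero flux. Expanding $v_0$ in them, we get
\[ |\langle v_0,\sigma_3v_0\rangle|\le2\,|v_0|\,\frac{|\Phi_iv_0|}{\|\Phi_i\|}\le\frac CY~. \]
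In both cases $|F(\psi)|\le C/Y\le\exp(-n^{1/6})$. It remains to prove the two claims.

\paragraph{Proof of Claim~\ref{cl:S}}
If the closed channels of $\Psi$ and $\tilde\Psi$ are periodic, integration by parts gives
\begin{equation}\label{eq:green}
\langle\Psi^{\rm out},\tilde\Psi^{\rm out}\rangle-\langle\Psi^{\rm in},\tilde\Psi^{\rm in}\rangle=i\langle\Psi,\mathcal D\tilde\Psi\rangle-i\langle\mathcal D\Psi,\tilde\Psi\rangle~.
\end{equation}
In particular, $|\Psi^{\rm out}|=|\Psi^{\rm in}|$ for scattering solutions.

Let $\mathcal D_{\rm per}$ be the self-adjoint operator (\ref{eq:cell}) with periodic conditions in all the channels. For the principal channel this means that $\Psi^{\rm out}=\Psi^{\rm in}$. Put $\eta=\dist(0,\sigma(\mathcal D_{\rm per}))$. Since $s$ translates the spectrum, $\eta>0$ almost surely, and by (\ref{eq:count})
\[ \mathbb P\{\eta<e^{-\sqrt n}\}\le Cn^{16}e^{-\sqrt n}\le\exp(-n^{1/3})~. \]
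Let $\eta>0$. Given a value of $\Psi^{\rm out}-\Psi^{\rm in}$, take a function $f$ in the principal channel which has this value and is supported in $[0,1]$. Then $\Psi=f-\mathcal D_{\rm per}^{-1}\mathcal Df$ is the unique scattering solution with this value, and
\[ \|\Psi\|\le C(1+\eta^{-1})\,|\Psi^{\rm out}-\Psi^{\rm in}|\le2C(1+\eta^{-1})\,|\Psi^{\rm in}|~. \]
So the scattering solutions form a two-dimensional space, on which $\Psi\mapsto\Psi^{\rm in}$ is injective. This proves the first assertion.

Now restrict $\psi$ to the cell and to the channels $j\in\mathbb Z$. For every $j\ne0$, Lemma~\ref{l:mirror} provides a unit interval in each of the two mirrors on which $\psi_j$ is small. Cut $\psi_j$ off on these intervals, keeping it unchanged between them. The cutoffs are equal to $1$ on the support of $u$. Hence the resulting function $\tilde\Psi$ satisfies $\|\mathcal D\tilde\Psi\|\le Ce^{-n}\|\psi\|$. Its closed channels vanish at both ends, and its principal channel is that of $\psi$. If $\eta\ge e^{-\sqrt n}$, then (\ref{eq:green}), applied to all the scattering solutions $\Psi$, yields (\ref{eq:S}). \qed

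\paragraph{Proof of Claim~\ref{cl:R}}
Let $K$ be the compression of $\mathcal D+E-s$ to the closed channels, with periodic boundary conditions. It does not depend on $s$. Fix an eigenvalue $e$ from Lemma~\ref{l:guide}.

\smallskip\noindent\textit{The splitting of the doublet.}
The operator $K_0=K-\Xi$ differs from $K^\natural$ by $j(q(x)-q_0)\sigma_1$ and by the compression of $\lambda ua$. Thus
\[ \|(K_0-K^\natural)\Psi\|\le n^{-98}\left(\|K^\natural\Psi\|+\|\Psi\|\right)~. \]
By (G1), $K_0$ has exactly two eigenvalues within $\frac12n^{-41}$ of $e$. They are equal to $e+O(n^{-98})$, and the corresponding spectral projection differs from that of $K^\natural$ by $O(n^{-57})$.

These errors may be much larger than $\kappa$. However, $K_0$ commutes with the antiunitary map
\[ (\Theta\Psi)_j=i\sigma_2\overline{\Psi_{-j}}~,\qquad\Theta^2=-1~. \]
By Kramers' theorem, \emph{the two eigenvalues coincide exactly}.

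We now add $\Xi$. By (G2), its compression to this eigenspace has the matrix
\[ \xi_1(0)\,\langle\phi,\sigma_1\phi\rangle\begin{pmatrix}1&0\\0&-1\end{pmatrix}+O(\kappa n^{-57}) \]
in an orthonormal basis which is $O(n^{-57})$-close to the one in (G2). The higher-order terms of degenerate perturbation theory are $O(\kappa^2n^{41})$. Consequently, $K$ has two eigenvalues $e_\pm$ with
\begin{equation}\label{eq:split}
|e_\pm-e|\le n^{-50}~,\qquad|e_+-e_-|\ge c\kappa~,
\end{equation}
and the rest of its spectrum is at distance at least $n^{-42}$ from them. Their unit eigenvectors $\phi_\pm$ are within $n^{-50}$ of the two vectors in (G2).

\smallskip\noindent\textit{Reflection at a resonance.}
We show that $|\rr|\ge c_0$ whenever
\begin{equation}\label{eq:res}
|e_++s-E|\le\lambda^2~.
\end{equation}
This is an instance of the Fano effect \cite{Fano}. Let $B$ map $\Psi_0$ to the vector with the entry $u\Psi_0$ in each of the channels $1\le|j|\le J$, so that $\|B\|^2\le Cn$. Put $g_\pm=B^*\phi_\pm$. Then
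\begin{equation}\label{eq:g}
\|g_+-u\phi\|_{L_1}+\|g_--u\sigma_3\phi\|_{L_1}\le C\sqrt{n\ell}\,n^{-50}=o(1)~,\qquad\|g_\pm\|_{L_1}\le C~.
\end{equation}
Let $\Psi$ be the scattering solution with $\Psi^{\rm in}=(1,0)$, and let $\Psi_{\rm c}$ be its closed part. With $P=W+s-E$, the equation reads
\[ (-i\sigma_3\partial_x+P+\Xi)\Psi_0=-\lambda B^*\Psi_{\rm c}~,\qquad(K+s-E)\Psi_{\rm c}=-\lambda B\Psi_0~. \]
Let $\beta=\lambda\langle\phi_+,\Psi_{\rm c}\rangle$. The second equation gives $(e_++s-E)\beta=-\lambda^2\langle g_+,\Psi_0\rangle$. By (\ref{eq:res}),
\begin{equation}\label{eq:beta}
|\langle g_+,\Psi_0\rangle|\le|\beta|~.
\end{equation}
Next, solve the second equation on the orthogonal complement of $\phi_+$, treating $\phi_-$ separately with the help of (\ref{eq:split}). We find that $\lambda B^*\Psi_{\rm c}+\Xi\Psi_0=\beta g_++f$, where
\[ \|f\|_{L_1}\le C\left(\frac{\lambda^2}\kappa+\lambda^2n^{43}\ell+\kappa\ell\right)\|\Psi_0\|_\infty=o(1)\,\|\Psi_0\|_\infty~. \]
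Put $G(x)=\exp(i\sigma_3\int_0^xP)$ and $\zeta=G\Psi_0$. The first equation becomes
\[ \zeta'=-i\sigma_3G\,(\beta g_++f)~,\qquad\zeta^1(0)=1~,\quad\zeta^2(\ell)=0~. \]
Integrating it, we obtain $\|\zeta-(1,0)\|_\infty\le C|\beta|+o(1)$. By (G3) and (\ref{eq:g}), both components of $(\gamma^1,\gamma^2)=\int_0^\ell Gg_+\,dx$ are at least $c$ in absolute value. Now (\ref{eq:beta}) gives
\[ |\beta|\ge|\langle Gg_+,\zeta\rangle|\ge|\gamma^1|-C|\beta|-o(1)~, \]
so $|\beta|\ge c$. Finally,
\[ |\rr|=|\zeta^2(0)|\ge|\beta|\,|\gamma^2|-o(1)\,(1+|\beta|)\ge c_0~. \]

The intervals of $s$ defined by (\ref{eq:res}) for different $e$ are disjoint and lie in $[-2\eps,-\eps]$. There are at least $cn^{15}$ of them, so their total probability is at least $cn^{15}\lambda^2=c\kappa n^{59/4}$. \qed

\section{Mirrors and waveguides}\label{s:1d}

Both proofs use the first-order form of the equation $(-i\sigma_3\partial_x+k\sigma_1+W-E)\psi=0$, namely
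\begin{equation}\label{eq:ode}
\psi'=\big(i(E-W)\sigma_3+k\sigma_2\big)\psi~.
\end{equation}
In the first proof we concatenate periodic potentials whose gaps cover all the relevant parameters, an idea borrowed from Avila \cite{Av}.

\begin{proof}[Proof of Lemma~\ref{l:mirror}]
The function $M_b$ consists of layers of length $b^{-7}$, padded with zero. There is one layer for each of the functions
\[ 0~,\qquad\pm b/2~,\qquad2b^4\cos(2p'x)\quad(p'\in b^6\mathbb N~,\ p'\le\Lambda+2)~. \]
Conjugating by a diagonal unitary matrix, we may assume that $\xi=(k,0)$ with $k\ge b$.

We shall find a layer, and on it a linear change of variables $\psi\mapsto\omega$ which has norm at most $C/b$ together with its inverse, such that $\mathcal Q=\langle\omega,\sigma_2\omega\rangle$ or its negative satisfies
\begin{equation}\label{eq:cone}
\mathcal Q'\ge cb^5|\omega|^2\ge cb^5|\mathcal Q|~.
\end{equation}
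This is enough. Indeed, $|\mathcal Q|$ then grows exponentially to the right of any point where $\mathcal Q>0$, and to the left of any point where $\mathcal Q<0$. Hence $|\mathcal Q|\le\exp(-cb^{-2})\|\omega\|^2$ on the middle unit interval $\Delta$ of the layer. Integrating (\ref{eq:cone}) over $\Delta$ gives the lemma.

Suppose first that $k\ge|E|-b/4$. On one of the three constant layers, $k-|E-M_b|\ge b/4$. There we take $\omega=\psi$. By (\ref{eq:ode}), $\mathcal Q'\ge2(k-|E-M_b|-b^7k)|\psi|^2$, which implies (\ref{eq:cone}).

Otherwise $p=\sqrt{E^2-k^2}\ge b/2$. Conjugation by $e^{\tau\sigma_1}$, where $\tanh2\tau=-k/E$, transforms the matrix of the system into
\[ \pm ip\sigma_3-M_b\left(\frac{|E|}p\,i\sigma_3\mp\frac kp\,\sigma_2\right)+O(b^6)~,\qquad\pm=\operatorname{sign}E~. \]
Choose the layer with $|p-p'|\le b^6$, and factor out $\exp(\pm ip'x\sigma_3)$. The matrix becomes
\[ \pm\frac{b^4k}p\,\sigma_2+X'(x)+O(b^6)~. \]
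Here $X'=O(b^4/p)$ is a trigonometric polynomial with frequencies $\pm2p'$ and $\pm4p'$, so we can take $X=O(b^4/p^2)$. Factoring out $1+X$ removes the term $X'$, at the cost of an error $O(b^8/p^3)$. We arrive at
\[ \omega'=\pm\frac{b^4k}p\,\big(\sigma_2+O(b)\big)\,\omega~, \]
and (\ref{eq:cone}) follows since $b^4k/p\ge cb^5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:guide}]
\textit{A single well.} For $\eps/2\le k\le\Lambda+2$, consider the operator
\[ h_k=-i\sigma_3\partial_x+k\sigma_1-\eps\one_{[0,w]}\qquad\text{on }L_2(\mathbb R;\mathbb C^2)~. \]
Its essential spectrum is $\mathbb R\setminus(-k,k)$. An eigenfunction with eigenvalue $k\cos\alpha$, $0<\alpha<\pi$, has zero flux. Up to a constant factor it is therefore of the form $\rho\,(e^{i\vartheta},e^{-i\vartheta})$ with $\rho>0$, and by (\ref{eq:ode})
\[ \vartheta'=k(\cos\alpha-\cos2\vartheta)+\eps\one_{[0,w]}~,\qquad\rho'/\rho=-k\sin2\vartheta~. \]
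Decay at both ends means that $\vartheta=-\alpha/2$ to the left of the well and $\vartheta=\alpha/2$ to the right of it, modulo $\pi$. The increment of $\vartheta$ across the well, starting from $-\alpha/2$, is $\eps w+O(w^2)$ in $C^1$ as a function of $(\alpha,k)$. So for small $w$ there is exactly one eigenvalue $e(k)=k\cos\alpha(k)$ in $(-k,k)$. It is simple, and $\alpha(k)=\eps w+O(w^2)$ in $C^1$.

Fix $w\le\frac1{10(\Lambda+2)}$ so small that $e'(k)\ge3/4$ and $e(k)\ge k-\eps/10$. The normalised eigenfunctions $\phi_k$ decay exponentially, uniformly in $k$. Also, $\langle\phi_k,\sigma_1\phi_k\rangle=e'(k)$ by the Feynman--Hellmann formula. On the well we have $\rho\ge c$, while $\vartheta+\int P$ varies by less than $1/2$. Hence $\phi_k$, translated to any of the wells, satisfies (G3).

\smallskip\noindent\textit{Isolating the eigenvalues.}
Let $s_0,s_1,\dots,s_{n^{14}}$ be independent and uniform on $[0,\eps/4]$. Put $W=M_{1/n}+s_0$ on the mirrors, and $W=s_i-\eps u$ on the $i$-th slot. The summands $\pm j$ of $K^\natural$ are conjugate by $\sigma_3$, so we only consider the sum $K^+$ of those with $j\ge1$.

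Fix a slot $i$ and an index $j$ with $\eps\le jq_0\le\Lambda+1$. Let $e_*=e(jq_0)$, and let $\Pi$ be the spectral projection of $K^+$ onto the interval of radius $n^{-40}$ about $e_*+s_i$. We argue as in Wegner's estimate \cite{Weg}. For $i'\ne i$, the eigenvalue branches of $K^+$ are non-decreasing in $s_{i'}$, and their derivatives are the masses of the eigenfunctions on the set where $s_{i'}$ acts. Integrate over $s_{i'}$, use (\ref{eq:count}), and sum over $i'$. This gives
\[ \mathbb E\,\tr\left(\one_{\text{outside slot }i}\,\Pi\right)\le Cn^{14}n^{16}n^{-40}=Cn^{-10}~. \]
Call the pair $(i,j)$ \emph{good} if this trace is at most $n^{-8}$. There are $O(n^{15})$ pairs, so by Markov's inequality we can fix $W$ for which all but $O(n^{13})$ of them are good.

Let $(i,j)$ be good. We claim that $\Pi$ has rank at most one. Its range has an orthonormal basis of eigenfunctions $\psi$, each lying in a single summand, with some mass $k=j'q_0$. The norm of $\psi$ outside the slot is at most $n^{-4}$.

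Suppose that $k<e_*+1/n$. Away from the well, the square of the matrix in (\ref{eq:ode}) is a scalar not exceeding $C/n$. Since the slot has length $n^{1/4}$, the transfer matrices within its unit neighbourhood are $O(n^{1/2})$. Propagating $\psi$ from an adjacent unit interval, we get $\|\psi\|\le Cn^{-3}$, which is absurd.

Thus $k\ge e_*+1/n$. Cut $\psi$ off just outside the slot, and translate it so that the well becomes $[0,w]$. We obtain a function $\tilde\psi$ on the line with
\[ \|\tilde\psi\|=1-o(1)~,\qquad\|(h_k-e_*)\tilde\psi\|\le Cn^{-4}~. \]
If $j'\ne j$, then $\dist(e_*,\sigma(h_k))\ge c/n$. For $k\le\Lambda+2$ this follows from $e'\ge3/4$, and for larger $k$ it holds because $\sigma(h_k)$ misses $(-k+\eps,k-\eps)$. Therefore $j'=j$, and $\psi$ is $o(1)$-close to a multiple of the translate of $\phi_{jq_0}$. Two orthonormal vectors can not both have this property, which proves the claim.

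Conversely, the translate of $\phi_{jq_0}$, cut off at the ends of the slot, is an approximate eigenfunction of $K^+$ with eigenvalue $e_*+s_i$ and error $\exp(-cn^{1/4})$. So the range of $\Pi$ is spanned by one eigenfunction $\phi$. This function and its eigenvalue are within $\exp(-cn^{1/4})$ of the translate of $\phi_{jq_0}$ and of $e_*+s_i$, respectively. Properties (G1)--(G3) follow; the identity $\langle\phi,\sigma_2\phi\rangle=0$ comes from integrating the pointwise relation $(|\phi|^2)'=2jq_0\langle\phi,\sigma_2\phi\rangle$ over the period.

Different good pairs give almost orthogonal eigenfunctions, and hence different eigenvalues. Finally, for each $E\in[0,\Lambda]$ there are at least $cn^{15}$ good pairs with $E+1.2\eps\le jq_0\le E+1.5\eps$, and their eigenvalues lie in the required interval.
\end{proof}

\end{document}
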